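# On stable hypersphericity of uniformly contractible manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dranishnikov's theorem that a uniformly contractible manifold $X$ becomes integrally hyperspherical after stabilization, provided that it has finite asymptotic dimension, or embeds coarsely in a non-positively curved manifold, or has bounded geometry and embeds coarsely in a Hilbert space. One formula gives the map to the sphere in all three cases. If $\operatorname{asdim}X\le n$, the factor $\mathbf R^n$ suffices and no embedding theorem is needed. We also shorten the proofs of his embedding theorems.

## §1 Introduction

Among Gromov's ways of saying that an open manifold is large, two concern us here. A metric space is *uniformly contractible* if, for some function $S$, each closed ball of radius $t$ contracts inside the concentric ball of radius $S(t)$. Universal covers of closed aspherical manifolds are the basic examples. The second notion comes from the study of scalar curvature.

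**Definition** ([G-L], [D1]). A $k$-manifold $X$ is *integrally hyperspherical* if for each $\epsilon>0$ it has an $\epsilon$-Lipschitz map of degree one to the unit sphere $S^k$. It is *stably integrally hyperspherical* if for each $\epsilon>0$ there is such a map $X\times\mathbf R^m\to S^{k+m}$, where $m$ may depend on $\epsilon$.

Riemannian manifolds in our statements are connected, complete, of positive dimension and without boundary. Maps to spheres are required to be constant outside a compact set.

Uniform contractibility alone does not imply integral hypersphericity [D-F-W]. Dranishnikov [D1] obtained positive results under two kinds of additional hypotheses, which also appear in Yu's theorems on the coarse Baum–Connes conjecture [Yu1], [Yu2].

**Definition.** A map $f$ of metric spaces, not necessarily continuous, is a *coarse embedding* (a large scale uniform embedding in [D1]) if
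$$\rho_1(d(x,x'))\le d(f(x),f(x'))\le\rho_2(d(x,x'))$$
for some nondecreasing functions $\rho_1,\rho_2$ tending to infinity. We write $\operatorname{asdim}X\le n$ if, for every $R$, the space $X$ is covered by $n+1$ uniformly bounded families of sets, each of which is *$R$-disjoint*: its members are more than $R$ apart.

We prove the three forms of the main result of [D1].

**Theorem 1.** *Let $W$ be a simply connected $n$-manifold of non-positive curvature, for instance $\mathbf R^n$. If a uniformly contractible manifold $X$ embeds coarsely in $W$, then $X\times\mathbf R^n$ is integrally hyperspherical.*

**Theorem 2.** *A uniformly contractible manifold of bounded geometry which embeds coarsely in a Hilbert space is stably integrally hyperspherical.*

Bounded geometry means that the size of a $\delta$-separated subset of an $R$-ball is bounded in terms of $\delta$ and $R$.

**Theorem 3.** *If $X$ is a uniformly contractible manifold and $\operatorname{asdim}X\le n$, then $X\times\mathbf R^n$ is integrally hyperspherical.*

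Theorem 3 sharpens [D1, Theorem 5], whose proof gives the factor $\mathbf R^{2n+2}$ and passes through lemmas that assume bounded geometry. By [G-L], a closed aspherical manifold with hyperspherical universal cover has no metric of positive scalar curvature. Applying this to $M\times T^n$ recovers a result of [Yu1].

**Corollary.** *A closed aspherical manifold $M$ with $\operatorname{asdim}\pi_1(M)<\infty$ has no metric of positive scalar curvature.*

The proofs of Theorems 1 and 2 in [D1] find a large sphere in $X$, retract a neighborhood onto it, construct a framed submanifold linked with it, widen the tubular neighborhood of that submanifold, and compare linking numbers. For finite asymptotic dimension, $X$ is first embedded in a product of trees, and the trees are embedded in surfaces. Kasprowski [K] shortened the construction of the trees. A second route [D2] uses Lipschitz homotopies in iterated loop spaces and yields the stronger hypereuclidean property for some stabilization.

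Our proof needs none of these steps. Suppose that $f:X\to\mathbf R^n$ is a coarse embedding with small Lipschitz constant. Uniform contractibility gives a continuous map $g$ from the $1$-neighborhood of $f(X)$ to $X$ which inverts $f$ up to bounded error. Let $c:X\times\mathbf R^n\to S^{k+n}$ collapse the complement of a small ball. Then
$$F(x,y)=c\bigl(g(y),\,y-f(x)\bigr)$$
has degree one and varies slowly with $x$. A dilation makes it vary slowly with $y$ as well. The observation behind Theorem 3 is that the first argument of $c$ has to be independent of $x$ only *locally*. So $f$ need not be an embedding, and it can be read off from a single cover of $X$.

Several ingredients are old. Lemma 1 is the standard use of uniform contractibility. Stretching the Euclidean factor and using inverse exponential maps are ideas of [D1, Lemmas 2 and 4]; compare also the Trading Lemma of [D2]. Maps that are Lipschitz in one variable only are central to [C-G-M], and the expression $y-f(x)$ is familiar from the Pontryagin–Thom construction. The map in §3 is a version of the classical folding of a colored nerve onto a simplex. Hume and Patil [H-P] construct related maps to $\mathbf R^n$, which work at all scales at once, by means of products of trees.

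Theorems 1–3 are proved in §2 and §3. In §4, which is independent of those sections, we reprove the two remaining theorems of [D1].

## §2 Proofs of Theorems 1 and 2

In this section and the next, $X$ is a uniformly contractible $k$-manifold with a base point $x_0$. It is simply connected, so we may orient it. We write $N_R(A)$ for the open $R$-neighborhood of $A$, and $t_+=\max(t,0)$. Simplicial complexes have the weak topology.

**Lemma 1.** (a) *Let $K$ be a finite dimensional simplicial complex. Suppose that a map $K^{(0)}\to X$ sends adjacent vertices to points a uniformly bounded distance apart. Then it extends continuously over $K$ so that the images of the simplices are uniformly bounded.*

(b) *Two continuous maps from a smooth manifold $Z$ to $X$ which are a bounded distance apart are joined by a homotopy with uniformly bounded tracks.*

*Proof.* A map of the boundary of a cell to a set of diameter at most $D$ extends over the cell with image of diameter at most $2S(D)$. Induction over the finitely many skeleta gives (a). For (b), triangulate $Z$ so finely that both maps send each simplex $\sigma$ to a set of diameter at most $1$, and run the same induction over the cells $\sigma\times[0,1]$. ∎

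Fix a bounded open set $B\subset X$ and a chart identifying it with the open unit ball in $\mathbf R^k$. Define $c:X\times\mathbf R^n\to S^{k+n}$ by
$$c(z)=\Bigl(\cos 2\pi|z|,\ \frac{z}{|z|}\sin2\pi|z|\Bigr)\qquad\text{for } z\in B\times\mathbf R^n\subset\mathbf R^{k+n},\quad |z|\le\tfrac12,$$
with $c(0)=(1,0)$, and send all other points to the pole $*=(-1,0)$. We orient the sphere so that $\deg c=1$. Each map $c(x,\cdot)$ is $2\pi$-Lipschitz, whatever $n$ is.

**Lemma 2.** *Let $v:X\times\mathbf R^n\to\mathbf R^n$ be continuous, let $Z=\{|v|<1\}$, and let $r:Z\to X$ be continuous. Suppose that*

1. *each $v(\cdot,y)$ is $\epsilon$-Lipschitz, and $v(x_0,y)-y$ is bounded;*
2. *$d(r(x,y),x)$ is bounded on $Z$;*
3. *each point of $r^{-1}(B)$ has a neighborhood on which $r$ depends only on $y$.*

*Then there is a $20\epsilon$-Lipschitz map $X\times\mathbf R^n\to S^{k+n}$ of degree one.*

*Proof.* Put $F=c(r,v)$ on $Z$ and $F=*$ elsewhere. This map is continuous, since it equals $*$ wherever $|v|>1/2$.

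Lemma 1(b) gives a homotopy $r_t$ with uniformly bounded tracks from the projection $Z\to X$ to $r$. The two homotopies
$$c\bigl(x,\ y+t(v(x,y)-y)\bigr)\qquad\text{and}\qquad c\bigl(r_t(x,y),\ v(x,y)\bigr),$$
the second extended by $*$, lead from $c$ to $F$. Wherever either differs from $*$, the point $x$ lies in a fixed bounded set. By (1), $v-y$ is bounded there, and hence so is $y$. Thus both homotopies are constant outside a compact set, and $\deg F=1$.

Near a point of $r^{-1}(B)$ the map $F$ is $2\pi\epsilon$-Lipschitz in $x$, by (1) and (3). Near any other point it equals $*$. Since $X$ is geodesic, each $F(\cdot,y)$ is $2\pi\epsilon$-Lipschitz.

Regard $F$ as a uniformly continuous map to $\mathbf R^{k+n+1}$, and convolve it in $y$ with a smooth probability density of small support. The result $F'$ is within $1/2$ of $F$ and equals $*$ outside a compact set. It is $2\pi\epsilon$-Lipschitz in $x$ and $\Lambda$-Lipschitz in $y$ for some $\Lambda>0$. With $\delta=2\pi\epsilon/\Lambda$, the map $F'(x,\delta y)$ is $2\sqrt2\pi\epsilon$-Lipschitz and has norm at least $1/2$. Its radial projection to the sphere has degree one and Lipschitz constant at most $4\sqrt2\pi\epsilon<20\epsilon$. ∎

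*Proof of Theorem 1.* Let $f:X\to W$ be a coarse embedding and let $0<\epsilon\le1/\sqrt n$. Since $X$ is geodesic, we can rescale $W$ so that
$$d(f(x),f(x'))\le\epsilon\,(d(x,x')+1).$$

Triangulate the open set $N=N_2(f(X))$ with simplices of diameter at most $1$. Send each vertex $p$ to a point $g(p)\in X$ with $d(f(g(p)),p)<2$. As $f$ is a coarse embedding, Lemma 1(a) extends $g$ over $N$, and $d(g(y),x)$ is uniformly bounded when $d(y,f(x))<2$.

Put $o=f(x_0)$. Identify $W$ with $T_oW=\mathbf R^n$ by $\exp_o$, and identify each $T_yW$ with $\mathbf R^n$ by parallel transport along the geodesic from $o$. Let
$$\ell(x,y)=-\exp_y^{-1}f(x),$$
which is $y-f(x)$ in the flat case. In non-positive curvature $\exp_y^{-1}$ is $1$-Lipschitz, so
$$\ell(x_0,y)=y,\qquad|\ell(x,y)|=d(y,f(x)),\qquad|\ell(x,y)-\ell(x',y)|\le\epsilon\,(d(x,x')+1).$$

Since $f$ may be discontinuous, we apply McShane's formula [M] to each coordinate:
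$$v_j(x,y)=\inf_{a\in X}\bigl(\ell_j(a,y)+2\epsilon\,d(x,a)\bigr).$$
The expression in parentheses is at least $\ell_j(x,y)+\epsilon(d(x,a)-1)$. Hence $|v_j-\ell_j|\le\epsilon$, and the infimum may be taken over $d(x,a)\le1$. For these $a$ the points $f(a)$ lie in a compact set, so $v_j(x,\cdot)$ is continuous. Also each $v_j(\cdot,y)$ is $2\epsilon$-Lipschitz. Thus $v$ is continuous and satisfies (1) with the constant $2\sqrt n\,\epsilon$.

On $Z$ we have $d(y,f(x))<1+\sqrt n\,\epsilon\le2$. Therefore $r(x,y)=g(y)$ is defined and satisfies (2) and (3). Lemma 2 finishes the proof, as $\epsilon$ is arbitrarily small. ∎

*Proof of Theorem 2.* Let $f$ be a coarse embedding in a Hilbert space, and let $A$ be a maximal $1$-separated subset of $X$. Replace $f$ by
$$x\mapsto\frac{\sum_{a\in A}(2-d(x,a))_+\,f(a)}{\sum_{a\in A}(2-d(x,a))_+}.$$
The denominator is at least $1$. On a unit ball the number of nonzero terms, and the distances between the corresponding points $f(a)$, are uniformly bounded. So the new $f$ is a Lipschitz coarse embedding, at bounded distance from the old one. It sends each bounded set into a finite dimensional subspace. Given $0<\epsilon\le1$, rescale it to be $\epsilon$-Lipschitz.

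The open balls of radius $2$ about the points $f(a)$ cover $N=N_1(f(X))$. By bounded geometry, a ball of radius $3$ contains $f(a)$ for a uniformly bounded number of $a\in A$. Hence this cover is locally finite and its nerve is finite dimensional. Map $N$ to the nerve by a partition of unity. Map the nerve to $X$ by Lemma 1(a), sending the vertex indexed by $a$ to $a$. The composition $g:N\to X$ satisfies, for some $D$,
$$d(g(y),x)<D\quad\text{whenever}\quad|y-f(x)|<1.$$

Choose a subspace $\mathbf R^m$ containing $f(N_D(B))$, and let $P$ be the orthogonal projection onto it. For $y\in\mathbf R^m$ put
$$v(x,y)=y-Pf(x),\qquad r(x,y)=g\bigl(f(x)+v(x,y)\bigr)\quad\text{when }|v(x,y)|<1.$$
Conditions (1) and (2) are immediate. On the open set $r^{-1}(B)$ we have $x\in N_D(B)$, so $Pf(x)=f(x)$ and $r(x,y)=g(y)$. This is (3). Lemma 2 gives a $20\epsilon$-Lipschitz map $X\times\mathbf R^m\to S^{k+m}$ of degree one. ∎

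## §3 On manifolds of finite asymptotic dimension

*Proof of Theorem 3.* Given $R>0$, cover $X$ by uniformly bounded $6R$-disjoint families $\mathcal U^0,\dots,\mathcal U^n$. We may assume that the families and their members are nonempty. For fixed $i$ the sets $N_{3R}(U)$, $U\in\mathcal U^i$, are disjoint. So the nerve $K$ of all these sets, indexed by the pairs $(i,U)$, has dimension at most $n$. Lemma 1(a) gives a map $g:K\to X$ which sends the vertex $(i,U)$ into $U$ and has uniformly bounded images of simplices.

Let $f_i(x)=d(x,\bigcup\mathcal U^i)/R$, so that $\min_if_i(x)=0$. For $y\in\mathbf R^n$ put $y_0=0$, and for $0\le i\le n$ define
$$v_i(x,y)=y_i+f_0(x)-f_i(x),\qquad t_i(y)=y_i-\min_{0\le j\le n}y_j.$$
Then $v_0=0$, and $v=(v_1,\dots,v_n)$ satisfies condition (1) of Lemma 2 with $\epsilon=2\sqrt n/R$.

Let $(x,y)\in Z$. The numbers $y_i+f_0(x)$ and $f_i(x)$ differ by less than $1$ for every $i$, and hence so do their minima over $i$. Subtracting, we get $|t_i(y)-f_i(x)|<2$. Thus, if $t_i(y)\le1$, then $x\in N_{3R}(U)$ for exactly one $U\in\mathcal U^i$. Denote the corresponding vertex of $K$ by $e_i(x)$. These vertices span a simplex, because the corresponding sets all contain $x$. Define
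$$r(x,y)=g\left(\frac{\sum_i(1-t_i(y))_+\,e_i(x)}{\sum_i(1-t_i(y))_+}\right),$$
omitting the terms with zero coefficient. The denominator is at least $1$, since some $t_i(y)$ vanishes.

Condition (2) holds by the choice of $g$. Near a given point of $Z$, the indices with $t_i>1$ at that point contribute nothing, and for the other indices $e_i(x)$ is constant. So $r$ is locally a continuous function of $y$ alone, which gives both its continuity and (3). Lemma 2 provides a map of degree one with Lipschitz constant at most $40\sqrt n/R$, and $R$ is arbitrary. ∎

## §4 Embedding theorems

The next theorem is [D1, Theorem 3], in the generality obtained in [D-Z] and [K]. As in those papers, the trees come from nested sets, and as in [K], large sets absorb small ones. Working with partitions lets us absorb in one step, with no inner induction over the earlier scales.

**Theorem 4.** *A metric space $X$ with $\operatorname{asdim}X\le n$ embeds coarsely in a product of $n+1$ simplicial trees. If $X$ is proper or has bounded geometry, the trees can be taken locally finite.*

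*Proof.* Replace $X$ by a maximal $1$-separated subset and fix $x_0\in X$. In the definition of asymptotic dimension we may require each family to cover $x_0$. Indeed, given a $2R$-disjoint family, add $x_0$ to the member within distance $R$ of it, or add the member $\{x_0\}$ if there is none. The result is $R$-disjoint.

For $0\le i\le n$ and $j\ge0$ we construct partitions $\mathcal P^i_j$ of $X$ into blocks of diameter at most $b_j$. Start with singletons and $b_0=0$. At step $j\ge1$ put $R=b_{j-1}+j$. Cover $X$ by uniformly bounded $3R$-disjoint families $\mathcal U^0_j,\dots,\mathcal U^n_j$, each covering $x_0$. For each $U\in\mathcal U^i_j$, merge all blocks of $\mathcal P^i_{j-1}$ at distance at most $R$ from $U$. Leave the other blocks unchanged. No block is that close to two members of $\mathcal U^i_j$, so we obtain uniformly bounded partitions $\mathcal P^i_j$. Choose a common bound $b_j\ge R$.

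Fix $i$. Take the pairs $(j,C)$ with $C\in\mathcal P^i_j$ as vertices, and join $(j-1,C)$ to $(j,C')$ by an *edge of level $j$* if $C\subset C'$. *Mark* this edge if $C$ meets a member of $\mathcal U^i_j$. Each vertex has exactly one upward edge, so the graph is a forest. It is the union of the upward rays starting at the vertices $(0,\{x\})$. The construction has the following property.

(†) *If the edge of level $j$ on the ray of $x$ is marked and $d(x,x')\le j$, then the rays of $x$ and $x'$ share their vertex of level $j$.*

Indeed, $x$ is within $b_{j-1}$ of some $U\in\mathcal U^i_j$, so both points are within $b_{j-1}+j$ of $U$.

Every edge on the ray of $x_0$ is marked. By (†) all rays meet this one, so the forest is a tree. Collapse its unmarked edges to obtain a tree $T^i$, and let $p_i(x)$ be the image of $(0,\{x\})$. Then $d(p_i(x),p_i(x'))$ counts the marked edges on the two rays before they meet.

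Suppose that $d(x,x')\le s$ for an integer $s\ge1$. By (†), each ray contributes at most one marked edge of level $\ge s$. Hence $d(p_i(x),p_i(x'))\le2s$.

Suppose that $d(x,x')>b_J$. Then in none of the trees have the two rays met by level $J$. For each $j=1,\dots,J$, the point $x$ is covered by some $\mathcal U^i_j$, so its edge of level $j$ is marked in the $i$-th tree. Hence $\sum_id(p_i(x),p_i(x'))\ge J$. Thus $(p_0,\dots,p_n)$ is a coarse embedding.

If the original space is proper or has bounded geometry, all blocks are finite. Then each uncollapsed tree is locally finite, and removing the edges of the ray of $x_0$ cuts it into finite pieces. Those edges are marked, so only finite subtrees are collapsed, and $T^i$ is locally finite. ∎

**Lemma 3.** *A locally finite simplicial tree $T$ embeds coarsely in the plane with some complete Riemannian metric of non-positive curvature.*

*Proof.* Choose a root. Let $m_j\ge1$ bound the number of children of a vertex of depth $j-1$. Numbering the children, we write a vertex $u$ of depth $|u|$ as a word $u_1\dots u_{|u|}$ with $0\le u_j<m_j$. Put
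$$a_0=1,\qquad a_j=4m_ja_{j-1},\qquad\theta(u)=\sum_ju_j/a_j.$$
The terms after the $j$-th add up to at most $1/(3a_j)$. So $0\le\theta\le1/3$, and $|\theta(u)-\theta(w)|\ge2/(3a_j)$ if $u$ and $w$ first have different letters in position $j$.

The piecewise linear function with values $0,a_0,a_1,\dots$ at $0,1,2,\dots$ is convex. Round off its corners to get a smooth convex $\varphi$ with $\varphi(t)=t$ near $0$ and $a_j\le\varphi(j+1)\le2a_j$. The metric $dt^2+\varphi(t)^2d\theta^2$ on the plane is complete and has curvature $-\varphi''/\varphi\le0$. Send $u$ to the point with polar coordinates $(|u|+1,\theta(u))$. A parent is joined to its child by a circular arc of length at most $1/2$ followed by a radial segment of length $1$. So the map is Lipschitz on vertices.

Now take a path of length $L$ between the images of $u$ and $w$. If one word begins with the other, the radial coordinate gives $L\ge d_T(u,w)$. Otherwise let them first differ in position $j$, and let the least radius on the path lie in $[h+1,h+2)$, with $h$ an integer. The radial coordinate gives
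$$L\ge|u|+|w|-2h-2=d_T(u,w)-2(h-j)-4.$$
If $h>j$, the angular coordinate gives $L\ge2a_h/(3a_j)\ge\frac23\,4^{h-j}\ge h-j$. In all cases $d_T(u,w)\le3L+4$. ∎

**Theorem 5.** *Let $X$ be proper or of bounded geometry, with $\operatorname{asdim}X\le n$. Then $X$ embeds coarsely in a simply connected manifold $W$ of non-positive curvature with $\dim W=\operatorname{asdim}W=2n+2$.*

*Proof.* By Theorem 4 and Lemma 3, $X$ embeds coarsely in a product $W$ of $n+1$ non-positively curved planes. A geodesic space homeomorphic to the plane has asymptotic dimension at most $2$ [J-L], and asymptotic dimension is subadditive under products [B-D-L-M]. So $\operatorname{asdim}W\le2n+2$.

Conversely, $W$ has a uniformly bounded open cover of multiplicity at most $\operatorname{asdim}W+1$. The $1$-Lipschitz homeomorphism $\exp_o^{-1}$, for any $o\in W$, carries it to such a cover of $\mathbf R^{2n+2}$. By Lebesgue's covering theorem the multiplicity is at least $2n+3$. ∎

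REMARK. Theorem 5 is [D1, Theorem 4]. Bounded geometry is omitted from the statement there but is used in its proof. Some such hypothesis is necessary: a wedge of infinitely many rays has asymptotic dimension $1$ and does not embed coarsely in any proper space.
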